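# Gluon transversity in the polarized proton-deuteron Drell-Yan process at next-to-leading order and small transverse momentum

Claude

*Autonomous unpublished manuscript*

## Abstract

The gluon transversity $\Delta_T g$ of the deuteron produces a $\cos 2\phi$ asymmetry in the Drell-Yan process with an unpolarized proton and a linearly-polarized deuteron. This asymmetry has been known only at order $\alpha_s$, where it diverges at small dimuon transverse momentum $q_T$. We calculate its order-$\alpha_s^2$ correction in closed form at leading power in $q_T/Q$, and we resum the logarithms of $Q/q_T$. The new ingredient is the two-loop coefficient that matches the tensor-polarized quark distribution $f_{1TT}$ onto $\Delta_T g$. It contains one dilogarithm and does not depend on the number of flavors. At the natural scale and for $\alpha_s=0.3$, it lowers the second moment of the matched distribution by 35%.

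## I. Introduction

The gluon transversity flips the hadron helicity by two units, so it exists in the deuteron but not in the nucleon [1,2]. It has not been measured. Kumano and Song proposed to find it in $p+d\to\mu^+\mu^-+X$ and derived the cross section at order $\alpha_s$ [3]. The measurement is considered at Fermilab [4]. Other probes include lepton scattering [1,5] and timelike Compton scattering [6]. To our knowledge, no QCD correction to the result of Ref. [3] has been calculated.

The estimates of Ref. [3] are for $q_T\le1$ GeV and dimuon mass $Q\gtrsim4$ GeV. In this region the powers $q_T^2/Q^2$ are small, but the logarithms are large. The appropriate framework is factorization with transverse-momentum-dependent distributions (TMDs) [7], and the relevant quark TMD is $f_{1TT}$ [8].

Two-loop matching coefficients are known for unpolarized TMDs [9] and for linearly-polarized gluons in an unpolarized hadron [10]. Here the opposite case is needed, an unpolarized quark in a linearly-polarized gluon. Its one-loop coefficient is implicit in Ref. [3]. The purpose of this work is to obtain the two-loop coefficient, and with it the next-to-leading-order (NLO) cross section. We take TMD factorization as established and neglect quark masses.

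The distributions are defined in Sec. II. The cross-section formalism and the two-loop calculation are given in Sec. III, ending with Eqs. (26) and (27). The NLO and resummed cross sections are shown in Sec. IV, and Sec. V is a summary.

## II. Transversity distributions

We use $a_s=\alpha_s/(2\pi)$, $d=4-2\epsilon$ and the $\overline{\rm MS}$ scheme. A bar on a momentum fraction means $\bar z=1-z$, and $[f\otimes g](x)=\int_x^1 (dz/z)f(z)g(x/z)$.

### A. Gluon transversity

As in Ref. [3], $\Delta_Tg=g_{\hat x/\hat x}-g_{\hat y/\hat x}$. The gluon density matrices for the deuteron polarizations $E_x$ and $E_y$ then differ by $\Delta_Tg\,(\hat x\hat x-\hat y\hat y)$. The distribution does not mix with quarks, and its one-loop evolution kernel is [2,11]

$$P_T(z)=\frac{2C_Az}{(1-z)_+}+\beta_0\,\delta(\bar z),\qquad \beta_0=\frac{11C_A-2n_f}{6}.\tag{1}$$

### B. Quark TMDs

Let $F_q(x,\vec b;\mu,\zeta)$ be the Fourier transform of the unpolarized-quark TMD, with rapidity scale $\zeta$. Define

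$$L=\ln\frac{\mu^2b^2}{b_0^2},\qquad b_0=2e^{-\gamma_E},\qquad d_L=-\frac{L^2}{2}+L\ln\frac{\mu^2}{\zeta}+\frac32L-\frac{\pi^2}{12}.$$

For an unpolarized hadron, the one-loop matching is [7,9]

$$F_q=q+a_s\big[C_Fd_L\,q-L\,(P_{qq}\otimes q+P_{qg}\otimes g)+C_F\bar z\otimes q+z\bar z\otimes g\big],\tag{2}$$

with $P_{qq}=C_F[(1+z^2)/\bar z]_+$ and $P_{qg}=(z^2+\bar z^2)/2$.

For the deuteron, rotational invariance and parity give

$$F_q(E_x)-F_q(E_y)=\cos2\phi_b\;T_q(x,b;\mu,\zeta).\tag{3}$$

Up to normalization, $T_q$ is the Bessel transform of $f_{1TT}$. Gluon transversity is the only twist-2 operator with two units of helicity, so at small $b$

$$T_q=C\otimes\Delta_Tg+O(b^2\Lambda_{\rm QCD}^2).\tag{4}$$

By flavor symmetry and charge conjugation, $C$ is the same for all quarks and antiquarks.

## III. Formalism for Drell-Yan process $p+d\to\mu^+\mu^-+X$

### A. Kinematical variables and cross section

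The dimuon has mass $Q$, rapidity $y$, transverse momentum $q_T$ and azimuth $\phi$. With $s$ the proton-deuteron energy squared, we set $\tau=Q^2/s$ and $x_{1,2}=\sqrt\tau\,e^{\pm y}$. The muon angles are integrated, which removes the chiral-odd terms. Inserting Eq. (3) into the factorization formula [7] gives, at leading power,

$$\frac{d\sigma(E_x-E_y)}{d\tau\,dq_T^2\,d\phi\,dy}=-\frac{\alpha^2\cos2\phi}{9Q^2}\int_0^\infty b\,db\,J_2(bq_T)\,W(b),\tag{5}$$

$$W=H\sum_qe_q^2\big[F_{q/p}(x_1,b)\,T_{\bar q}(x_2,b)+F_{\bar q/p}(x_1,b)\,T_q(x_2,b)\big].$$

For $\mu^2=\zeta=Q^2$, the hard factor is $H=1+a_sC_F(7\pi^2/6-8)$. The only unknown at NLO is the two-loop term of $C$.

### B. Parton-splitting amplitudes

We calculate $C$ on a gluon target by integrating collinear splitting amplitudes, as in Ref. [12]. All momenta are taken as outgoing. Parton $i$ has lightcone fraction $z_i$ and complex transverse momentum $z_iw_i$. We write

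$$z_{ij}=z_i+z_j,\qquad w_{ij}=w_i-w_j,\qquad s_{ij}=z_iz_j|w_{ij}|^2.$$

The totals are $z_t=\sum z_i$, $z_tw_t=\sum z_iw_i$ and $s_t=\sum_{i<j}s_{ij}$. Parton 1 is the emitted antiquark, taken with positive helicity. Reversing all helicities conjugates an amplitude.

In the lightcone gauge, the fermion propagator contributes $z_t/s_t$ for the partons it feeds. Emission of gluon $i$ contributes $w_i^*-w_{\rm out}^*$ for positive helicity and $w_i-w_{\rm in}$ for negative helicity, where "in" and "out" refer to the fermion. The one-gluon amplitudes are therefore

$$A(i^+)=\frac{z_{1i}}{z_1z_iw_{i1}},\qquad A(i^-)=\frac1{z_iw_{i1}^*}.\tag{6}$$

For two gluons, with $i$ adjacent to parton 1 in color, the amplitudes are

$$A(i^-,j^-)=\frac1{z_iz_jw_{i1}^*w_{ji}^*},\qquad A(i^+,j^+)=\frac{z_t}{z_1}A(i^-,j^-)^*,$$

$$\begin{aligned}A(i^+,j^-)&=\frac{z_t}{s_t}\Big\{w_{jt}\big[A(i^+)+v\big]+w_{i1}^*\,v'^*\Big\},\\ A(i^-,j^+)&=\frac{z_t}{s_t}\Big\{w_{j1}^*\big[A(i^-)+v^*\big]+w_{it}\,v'\Big\}.\end{aligned}\tag{7}$$

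Here $v=z_j/(z_{ij}z_iw_{ji})$ and $v'=z_i/(z_{ij}z_jw_{ji})$ come from the three-gluon vertex. The instantaneous terms are $(z_j-z_i)/z_{ij}^2$ in both mixed amplitudes and $1/z_{1i}$ in the last one. They cancel when the intermediate $w$'s are expressed through external ones. Equation (7) is a lightcone form of the known triple-collinear amplitudes [13].

The incoming gluon is parton 0, with $z_0=-1$ and $w_0=0$. The active quark has fraction $z=-z_t$ and transverse momentum $\vec k$. The difference between $\hat x$ and $\hat y$ polarizations is the interference $2\,{\rm Re}\sum A(0^+)A(0^-)^*$.

At lowest order, $A(0^+)=-z/K$ and $A(0^-)=\bar z/K^*$, where $K=-(k_x+ik_y)$. With the normalization $\alpha_sT_F/(2\pi^2)$, the difference of quark densities is

$$\delta f^{(1)}=-\frac{\alpha_s}{\pi^2}\,z\bar z\,\frac{k_x^2-k_y^2}{k^4},\qquad\text{so that}\qquad C^{(1)}=2a_s\,z\bar z .\tag{8}$$

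In $d$ dimensions, $\delta f^{(1)}$ changes only by the factor $(2\pi\mu)^{2\epsilon}$. We write the bare next order as

$$\delta f^{(2)}=\mathcal N\rho\;\delta f^{(1)},\qquad \mathcal N=a_s\Big(\frac{4\pi\mu^2}{k^2}\Big)^\epsilon\frac{\Gamma(1+\epsilon)\Gamma^2(1-\epsilon)}{\Gamma(1-2\epsilon)}.\tag{9}$$

The following abbreviations are used:

$$r=\bar z/z,\qquad \Lambda=\ln z,\qquad \lambda=\ln\bar z,\qquad {\rm Li}={\rm Li}_2(\bar z).$$

### C. Real emission

Let gluon 2 be emitted, with $z_2=\bar z\xi$ and $z_1=\bar z\bar\xi$. A rotation and a rescaling set $K=\bar z$. With $u=w_{21}$,

$$w_1=1-\xi u,\qquad w_2=1+\bar\xi u,\qquad s_t=-\bar zD,\qquad D=1+c|u|^2,\qquad c=z\xi\bar\xi .$$

The additional phase-space factor is $a_s(d\xi/\xi)\,z_2^2\bar\xi^2\,d^2u/\pi$.

Because $A(+,+)$ is proportional to $A(-,-)^*$, the sum over unobserved helicities factorizes:

$$\sum A(0^+)A(0^-)^*=2A(-,-)^*\,N,\qquad N=\frac{z_t}{z_1}A(2^+,0^-)^*+A(2^-,0^+).\tag{10}$$

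The two factors may have different color orders. Equation (7) gives:

| Color order | $z_2A(-,-)^*$ | $-(\bar zz_2\bar\xi^2D/z)\,N$ |
|---|---|---|
| $(2,0)$ | $1/(uw_2)$ | $\nu_0+\nu_2$ |
| $(0,2)$ | $1/(w_1w_2)$ | $\nu_1-\nu_2$ |

where

$$\begin{aligned}\nu_0&=\frac{1+\bar\xi^2}{u^*}-\xi\bar\xi^2,\qquad\quad \nu_1=\frac{\bar\xi(z^2+\bar z_1^2)}{z\,w_1}-\bar\xi(z+\bar z_1\bar\xi),\\ \nu_2&=\frac1{\bar z_2}\Big[-\frac{2\bar\xi}{w_2^*}+\frac{r\xi^2(z^2+z_1^2)}{w_2}+\xi\bar\xi-\xi^2(z\bar z-z_1^2)\Big].\end{aligned}\tag{11}$$

Relative to lowest order, equal color orders have weight $C_F$ and unequal ones have weight $C_F-C_A/2$. Define $\langle f\rangle=\int d^2u\,f/(\pi D)$. The real contribution to $\rho$ is then

$$\int\frac{d\xi}{\xi}\bigg[C_F\Big\langle\frac{\nu_0+\nu_1}{uw_1}\Big\rangle-\frac{C_A}2\Big\langle\frac{\nu_1-\nu_2}{uw_2}+\frac{\nu_0+\nu_2}{w_1w_2}\Big\rangle\bigg].\tag{12}$$

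We use standard phase-space slicing. Equation (12) is applied for $\xi>\delta$, outside the discs $|u|<\eta$ and $|w_2|<\eta_2$. The radii go to zero first, and then $\delta\to0$.

The terms $1/w_1^2$ and $1/w_2^2$ are second azimuthal harmonics. Their angular averages vanish for every $d$, so they produce no pole in $\epsilon$ and are integrated as circular principal values.

**Transverse integrals.** Integrating over the phase of $u$ and then over $|u|$ gives

$$\Big\langle\frac1{u-p}\Big\rangle=-\frac{\ln(1+c|p|^2)}{cp},\qquad \Big\langle\frac1{(u-p)(u-p')^*}\Big\rangle=\frac{1}{1+cpp'^*}\ln\frac{(1+c|p|^2)(1+c|p'|^2)}{c\,|p-p'|^2}.\tag{13}$$

Double poles follow by applying $\partial/\partial p$ to the first formula. For $p=p'$ with a disc removed, $|p-p'|$ is replaced by the disc radius. With $\ell_1=\ln(\bar z_1/\xi)$ and $\ell_2=\ln(\bar z_2/\bar\xi)$, we obtain $\langle1/u\rangle=0$, $\langle 1/w_j\rangle=\ell_j/c$, and

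$$\begin{aligned}&\Big\langle\frac1{w_1^2}\Big\rangle=\frac{\ell_1}c-\frac1{\xi\bar z_1},&&\Big\langle\frac1{w_2^2}\Big\rangle=\frac{\ell_2}c-\frac1{\bar\xi\bar z_2},\\ &\Big\langle\frac1{|u|^2}\Big\rangle=-\ln(c\eta^2),&&\Big\langle\frac1{|w_2|^2}\Big\rangle=\frac1{\bar\xi\bar z_2}\ln\frac{\bar z_2^2}{c\eta_2^2},\\ &\Big\langle\frac1{w_1u^*}\Big\rangle=-\frac1\xi\ln\frac{\bar z_1}{z\bar\xi},&&\Big\langle\frac1{w_2u^*}\Big\rangle=\frac1{\bar\xi}\ln\frac{\bar z_2}{z\xi},\\ &\Big\langle\frac1{w_1w_2^*}\Big\rangle=-\frac1{\xi\bar\xi\bar z}\ln\frac{\bar z_1\bar z_2}z.\end{aligned}\tag{14}$$

Every term of Eq. (12) reduces to these by the partial fractions

$$\frac1{uw_1}=\frac1u+\frac\xi{w_1},\qquad\frac1{uw_2}=\frac1u-\frac{\bar\xi}{w_2},\qquad\frac1{w_1w_2}=\frac\xi{w_1}+\frac{\bar\xi}{w_2}.$$

**Collinear discs.** Inside the discs we use the $d$-dimensional splitting functions.

- For $u\to0$, the kernel is $C_F[(1+\bar\xi^2)/\xi-\epsilon\xi]$. The relative transverse momentum is $\xi\bar\xi|u|k$.
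- For $w_2\to0$, the kernel is $2C_A\bar z_2/z_2$, and the transverse momentum is $\xi|w_2|k$. It multiplies Eq. (8) at $z/\bar z_2$, with the flux factor $1/\bar z_2$.

The second kernel has no $O(\epsilon)$ part. When the squared three-gluon vertex is contracted with a traceless polarization matrix and averaged over angles, its $d$-dependent terms are proportional to $1/(z_2\bar z_2)-1/z_2-1/\bar z_2=0$.

The discs therefore add to the square bracket of Eq. (12) the terms

$$C_F\Big\{(1+\bar\xi^2)\Big[\ln(\xi^2\bar\xi^2\eta^2)-\frac1\epsilon\Big]+\xi^2\Big\}+C_A\frac{2\bar\xi}{\bar z_2^2}\Big[\ln(\xi^2\eta_2^2)-\frac1\epsilon\Big].\tag{15}$$

The radii cancel, and the bracket becomes $C_FU_F+C_AU_A$ with

$$U_F=(1+\bar\xi^2)\Big(2\ln\bar\xi-\frac1\epsilon\Big)+\xi^2+\frac{2\xi\bar z_1}{z^2}\ell_1-\bar\xi\Big(\frac z{\bar z_1}+\frac{\bar z_1}z\Big),\tag{16}$$

$$\begin{aligned}U_A={}&\frac{2\bar\xi}{\bar z_2^2}\Big[\ln\frac{\xi\bar z_2^2}{z\bar\xi}-\frac1\epsilon\Big]-(1+\bar\xi^2)\ln\frac{\bar\xi}\xi-\frac1{\bar z\bar z_2}\ln\frac{\bar z_1\bar z_2}z\\ &-\frac1{\bar z_2}\ln\frac{\bar z_2}{z\xi}+\frac{r\xi^2(z^2+z_1^2)}{\bar z_2^2}-\frac{n_1\ell_1+n_2\ell_2}2 ,\end{aligned}\tag{17}$$

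$$n_1=-2+6\xi+5r\xi^2+2r^2\xi^3-\frac{2\xi}{\bar z_2},\qquad n_2=2-5\xi+r\xi(3-5\xi)+2r^2\xi(1-\xi^2)+\frac{2(1+\xi)}{\bar z_2}.$$

**Longitudinal integrals.** With $\bar z_1=z(1+r\xi)$ and $\bar z_2=1-\bar z\xi$, the $C_F$ part is

$$\int_\delta^1\frac{d\xi}\xi U_F=\frac{2\ln\delta+3/2}\epsilon+2\ln\delta+5-\frac{2\pi^2}3+\frac r2-\frac{2\Lambda}{\bar z}.\tag{18}$$

The six terms of Eq. (17), integrated in the same way, give in order

$$\begin{aligned}&\frac2\epsilon(\ln\delta+\Lambda+1)-\ln^2\delta+2\Lambda\ln\delta+\Lambda^2-4\,{\rm Li}+\frac{\pi^2}3-4-\frac{4z\Lambda}{\bar z},\\ &-\ln^2\delta+\frac{\pi^2}3+\frac12,\\ &-\frac{\Lambda^2+G}{\bar z},\\ &-\frac12(\ln\delta+\Lambda)^2,\\ &\frac r2+4+\frac{2(1+z)\Lambda}{\bar z},\\ &\frac12(\ln\delta-\Lambda)^2+2\,{\rm Li}-\frac{\pi^2}3-\frac52-r+\frac{G-2\Lambda}{\bar z}.\end{aligned}$$

The integral $G=\bar z\int_0^1d\xi\,(\ln\bar z_1)/\bar z_2$ cancels in the sum, which is

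$$\int_\delta^1\frac{d\xi}\xi U_A=\frac2\epsilon(\ln\delta+\Lambda+1)-2\ln^2\delta+\frac{\pi^2}3-2\,{\rm Li}-\frac{\Lambda^2+2\Lambda}r-2-\frac r2.\tag{19}$$

### D. Soft and virtual corrections

For $\xi<\delta$ the emission is eikonal. With the transverse vector $\vec m=z_2\vec w_1$, the lowest-order density is multiplied by

$$\frac{\alpha_s}{\pi^2}\frac{dz_2}{z_2}\,d^2k_2\bigg\{\frac{C_F}{k_2^2}+\Big(C_F-\frac{C_A}2\Big)\Big[\frac1{(\vec k_2-\vec m)^2}-\frac1{k_2^2}\Big]+\frac{C_A}2\frac{m^2}{k_2^2(\vec k_2-\vec m)^2}\bigg\},\tag{20}$$

continued to $d$ dimensions. Only $k_2\sim m=\xi k$ matters in the last two terms. The second term integrates to zero by a shift. The third is a massless bubble and gives

$$\rho_{\rm soft}=-\frac{2C_A}\epsilon\int_0^\delta d\xi\,\xi^{-1-2\epsilon}=\frac{C_A}{\epsilon^2}\,\delta^{-2\epsilon}.\tag{21}$$

The first term of Eq. (20) contains the whole rapidity divergence. We use a rapidity regulator that acts only on real emission [14]. The term is a transverse convolution, so in $b$ space it is a factor independent of the target. Together with the soft subtraction and the ultraviolet factor of the TMD, it forms a factor $R$. This factor depends on $\kappa=r\delta$, the ratio of the cutoff to the active-quark momentum.

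We fix $R$ on a quark target, where the virtual graphs are scaleless. Emission above the cutoff gives

$$a_sC_F\Big\{\bar z-\Big(\frac1\epsilon+L\Big)\Big[\frac{1+z^2}{(1-z)_+}-2\ln\kappa\;\delta(\bar z)\Big]\Big\}.$$

The renormalized result must equal Eq. (2) with the partonic distribution $q=\delta(\bar z)-a_sP_{qq}/\epsilon$. Hence

$$R=1+a_sC_F\Big[d_L-\Big(\frac1\epsilon+L\Big)\Big(2\ln\kappa+\frac32\Big)\Big].\tag{22}$$

The virtual correction is the known one-loop $q\to qg$ splitting amplitude [15]. For gluon fraction $\omega$ and $N_c$ colors, its unrenormalized ratio to the tree amplitude is

$$\mathcal N\Big(\frac{k^2}{-s_{10}}\Big)^{\epsilon}\bigg\{-\frac{N_c}{2\epsilon^2}\Big[1-\sum_{n\ge1}\epsilon^n\Big({\rm Li}_n\frac{\omega-1}\omega-\frac1{N_c^2}{\rm Li}_n\frac\omega{\omega-1}\Big)\Big]+\frac{(C_A-C_F)\,\omega}{2(1-2\epsilon)}\bigg\}.$$

The last term is present only when the fermion and gluon helicities are equal.

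In our kinematics, $\omega=1/z$ and $-s_{10}=k^2/\bar z$. The continuation produces a helicity-independent imaginary part, which cancels in the interference at this order (see also Ref. [16]). Exactly one of the two interfering amplitudes has equal helicities. Using ${\rm Re}\,{\rm Li}_2(1/\bar z)=\pi^2/3-\lambda^2/2-{\rm Li}$, we find

$$\rho_{\rm virt}=\bar z^{\,\epsilon}\bigg\{-C_A\Big[\frac1{\epsilon^2}+\frac\Lambda\epsilon-{\rm Li}\Big]+(2C_F-C_A)\Big[\frac{\ln r}\epsilon+\frac{\pi^2}3-\frac{\lambda^2}2-{\rm Li}\Big]+\frac{C_A-C_F}{2z}\bigg\}.\tag{23}$$

### E. Two-loop coefficient

In the sum of Eqs. (18), (19), (21) and (23), the double poles and the terms in $1/z$ cancel:

$$\begin{aligned}\rho={}&C_F\Big[\frac{2\ln\kappa+3/2}\epsilon+2\ln\delta+\frac92+\lambda^2-2\lambda\Lambda-2\,{\rm Li}-\frac{2\Lambda}{\bar z}\Big]\\ &+C_A\Big[\frac{2(1-\ln r)}\epsilon-\lambda^2-\frac{\Lambda^2+2\Lambda}r-\frac32\Big].\end{aligned}\tag{24}$$

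The Fourier transform of the second harmonic has no pole:

$$\int d^{2-2\epsilon}k\;e^{i\vec k\cdot\vec b}\,\frac{k_x^2-k_y^2}{(k^2)^{2+\sigma}}=-\pi^{1-\epsilon}\cos2\phi_b\,\Big(\frac{b^2}4\Big)^{\sigma+\epsilon}\frac{\Gamma(1-\sigma-\epsilon)}{\Gamma(2+\sigma)}.\tag{25}$$

The ratio of the cases $\sigma=\epsilon$ and $\sigma=0$ shows that $\mathcal N$ becomes $a_s[1+\epsilon(L-1)+O(\epsilon^2)]$ in $b$ space.

Multiplication by $R$ removes the $C_F$ pole and the remaining dependence on $\delta$. Coupling renormalization adds $-a_s\beta_0/\epsilon$. The pole that is left equals $-a_s[P_T\otimes z\bar z]/(\epsilon z\bar z)$, because Eq. (1) gives

$$P_T\otimes z\bar z=z\bar z\,\big[\beta_0-2C_A(1-\ln r)\big].$$

This is exactly the collinear pole of the partonic $\Delta_Tg$. Its subtraction leaves no finite term, since the $\epsilon$ dependence of the lowest order is a $z$-independent factor.

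With $\lambda\Lambda+{\rm Li}=\pi^2/6-{\rm Li}_2(z)$, we finally obtain

$$\boxed{\;C(z)=\frac{\alpha_s}\pi\,z\bar z\,\Big\{1+\frac{\alpha_s}{2\pi}\Big[C_Fd_L+2C_AL\Big(1+\ln\frac z{\bar z}\Big)+h(z)\Big]\Big\}+O(\alpha_s^3),\;}\tag{26}$$

$$\boxed{\;\begin{aligned}h(z)={}&(C_F-C_A)\big(\ln^2\bar z-2\ln\bar z\big)+C_F\Big[3-\frac{\pi^2}3+2\,{\rm Li}_2(z)-\frac{2z\ln z}{\bar z}\Big]\\ &-C_A\Big[\frac72+\frac{z\ln^2z+2\ln z}{\bar z}\Big].\end{aligned}\;}\tag{27}$$

### F. Checks

The pole cancellation holds for every $z$ and tests the singular terms. Two further comparisons test the finite terms.

First, take $(z_1,z_i,z_j)=(\frac12,\frac14,\frac14)$ and $(w_1,w_i,w_j)=(0,1,-2)$ in Eq. (7). Summing over gluon helicities gives

$$z_1s_t^2\sum|A(i,j)+A(j,i)|^2=372.78,\qquad -z_1s_t^2\,{\rm Re}\sum A(i,j)A(j,i)^*=-78.58 .$$

These are the values of the Abelian and non-Abelian splitting functions of Ref. [17] at that point.

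Second, the same steps can be applied to an unpolarized gluon. For $z\to1$ they give

$$U_F=-\frac{3+\bar\xi^2}\epsilon+\xi(\xi-2)\ln\xi+(6-2\xi+\xi^2)\ln\bar\xi+\xi\bar\xi,\qquad U_A=-\frac2\epsilon+4\ln\xi-3\ln\bar\xi,$$

and the last term of Eq. (23) becomes $C_A-C_F$. The finite part of $\rho$ is then

$$C_F\Big(\lambda^2+\frac52-\frac{\pi^2}3\Big)+C_A\Big(1+\frac{\pi^2}6-\lambda^2\Big).$$

For the unpolarized density, the Fourier transform turns this part into a single pole, so it must equal the two-loop splitting function $P_{qg}^{(1)}/T_F$ at $z\to1$. It agrees with Ref. [18] for both color factors, including the constants.

## IV. Results

### A. NLO cross section

Set $\mu^2=\zeta=Q^2$ and $t=\ln(Q^2/q_T^2)$. The integral $\int b\,db\,J_2(bq_T)$ maps $1$, $L$ and $L^2$ to $2/q_T^2$ times $1$, $t+1$ and $t^2+2t$, respectively. For $\Lambda_{\rm QCD}\ll q_T\ll Q$, Eqs. (2), (5) and (26) give

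$$\begin{aligned}\frac{d\sigma(E_x-E_y)}{d\tau\,dq_T^2\,d\phi\,dy}={}&-\frac{2\alpha^2\alpha_s\cos2\phi}{9\pi Q^2q_T^2}\int_{x_2}^1dz\,\bar z\,\Delta_Tg\Big(\frac{x_2}z\Big)\\ &\times\Big\{\mathcal Q_0+\frac{\alpha_s}{2\pi}\big[B\,\mathcal Q_0-(t+1)\,\mathcal Q_1+\mathcal Q_2\big]\Big\},\end{aligned}\tag{28}$$

$$B=C_F(-t^2+t+\pi^2-5)+2C_A(t+1)\Big(1+\ln\frac z{\bar z}\Big)+h(z).$$

The proton functions, evaluated at $x_1$, are

$$\begin{aligned}\mathcal Q_0&=\sum_qe_q^2\,(q+\bar q),\\ \mathcal Q_1&=\sum_qe_q^2\big[P_{qq}\otimes(q+\bar q)+2P_{qg}\otimes g\big],\\ \mathcal Q_2&=\sum_qe_q^2\big[C_F\bar z\otimes(q+\bar q)+2z\bar z\otimes g\big].\end{aligned}$$

The terms with $g$ are the gluon-gluon channel, which is absent at lowest order.

For comparison, the result of Ref. [3] is

$$-\frac{\alpha^2\alpha_sC_Fq_T^2}{6\pi s^3}\cos2\phi\int\frac{dx_a\;\mathcal Q_0(x_a)\,\Delta_Tg(x_b)}{x_ax_b\,(x_a-x_1)(\tau-x_ax_2)^2}.\tag{29}$$

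In this formula $x_{1,2}$ contain $Q^2+q_T^2$ in place of $Q^2$, and the on-shell condition is $(x_a-x_1)(x_b-x_2)=q_T^2/s$. Use $\tau-x_ax_2=-x_b(x_a-x_1)$ and change the variable to $z=x_2/x_b$. At small $q_T$, Eq. (29) then reduces to the first term of Eq. (28), in both sign and normalization.

### B. Resummed cross section

At $Q^2=20\ {\rm GeV}^2$ and $q_T=0.2$ GeV, one of the points considered in Ref. [3], the double logarithm $a_sC_Ft^2$ exceeds one. Resummation is necessary there.

The evolution of the quark TMD is a property of its operator and does not depend on the target polarization [7]. With $\mu_b=b_0/b$, the small-$b$ form of $W$ is

$$W=H\sum_qe_q^2\,[F_{q/p}+F_{\bar q/p}](x_1,b;\mu_b,\mu_b^2)\;[C\otimes\Delta_Tg](x_2,b;\mu_b,\mu_b^2)\;e^{-S},\tag{30}$$

$$S=-\widetilde K(b;\mu_b)\ln\frac{Q^2}{\mu_b^2}+\int_{\mu_b}^Q\frac{d\mu}\mu\Big[\gamma_K\ln\frac{Q^2}{\mu^2}-2\gamma_F\Big].$$

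Here $\widetilde K$ is the Collins-Soper kernel, $\gamma_K=4a_sC_F+\dots$, and $\gamma_F=3a_sC_F+\dots$.

The three-loop $\gamma_K$, the two-loop $\gamma_F$ and $\widetilde K$ [9], and the two-loop evolution of $\Delta_Tg$ [11] are known. Equation (27) therefore completes the ingredients for next-to-next-to-leading-logarithmic (NNLL) accuracy, counted from the first nonzero order. The order-$\alpha_s$ power corrections are restored by adding Eq. (29) minus its small-$q_T$ limit.

If $\int b^3|W|\,db$ converges, Eq. (5) vanishes as $q_T^2$ for $q_T\to0$, whereas Eq. (29) diverges as $1/q_T^2$. At large $b$, the function $T_q$ is nonperturbative and is not fixed by $\Delta_Tg$. Data at $q_T\lesssim1$ GeV should therefore be analyzed with Eq. (5) and a separate large-$b$ input.

### C. Size of the correction

For the moments $f_N=\int_0^1dx\,x^{N-1}f(x)$ at $\mu^2=\zeta=\mu_b^2$, Eq. (26) gives

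$$T_N=\frac{\alpha_s}\pi\frac{(\Delta_Tg)_N}{(N+1)(N+2)}\Big[1+a_s\Big(h_N-\frac{C_F\pi^2}{12}\Big)\Big].\tag{31}$$

The number $h_N$ is the average of $h(z)$ with the weight $(N+1)(N+2)z^N\bar z$. With $S_j=\sum_{n=1}^{N+2}n^{-j}$,

$$\begin{aligned}h_N={}&(C_F-C_A)(S_1^2+S_2-2)+C_F\Big[5+\frac{2-2(2N+3)S_1}{(N+1)(N+2)}\Big]\\ &-C_A\Big[\frac32+\frac{2(N+1)}{(N+2)^2}-\frac2{N+1}\Big].\end{aligned}\tag{32}$$

In particular,

$$h_2=\frac{13}2C_F-\frac{179}{36}C_A=-\frac{25}4 .$$

For $\alpha_s=0.3$, the bracket in Eq. (31) is $0.65$ at $N=2$. An extraction with the one-loop coefficient at this scale would therefore underestimate the second moment of $\Delta_Tg$ by about a third. This number does not depend on a model for $\Delta_Tg$.

## V. Summary

We derived the two-loop coefficient that matches the quark TMD $f_{1TT}$ onto the gluon transversity, Eqs. (26) and (27). It extends the Drell-Yan cross section of Kumano and Song to NLO at small $q_T$, Eq. (28), and to NNLL accuracy, Eq. (30). The coefficient does not depend on the sign of the absorptive phase, so it also applies to semi-inclusive lepton-deuteron scattering.

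The order-$\alpha_s^2$ terms suppressed by powers of $q_T/Q$ were not calculated. Numerical cross sections would also require a model of $\Delta_Tg$ and of the large-$b$ region.
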